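\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{remarks}[theorem]{REMARKS}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\M}{\mathcal M}
\newcommand{\diam}{\operatorname{diam}}

\title{Jumps of potentials and intrinsic Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a positive kernel on a locally compact space with countable base, and let $m_G$ be the measure of Hausdorff type formed with the sets $\{G(x,\cdot)>1/\rho\}$. W.\,Hansen and I.\,Netuka proved that every set with finite measure $m_G$ lies in a Borel set which carries no measure $\mu\ne0$ having a continuous real potential $G\mu$.

We give a short proof, consisting of the pigeonhole principle and one application of Fatou's lemma. It requires neither continuity of $G$ off the diagonal nor a singularity on the diagonal, and it yields a lower bound for the jump of~$G\mu$. As a supplement, the semipolarity of sets of finite parabolic Hausdorff measure is obtained directly, without the characterization of semipolar sets by continuous potentials.

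\medskip
Keywords: Hausdorff measure; semipolar set; continuous potential; heat equation

MSC 2020: 28A78; 31C15; 31D05; 35K05
\end{abstract}

\section{Introduction}\label{intro}

In 2017, W.\,Hansen and I.\,Netuka \cite{HN} settled a problem which S.J.\,Taylor and N.A.\,Watson had posed in \cite{TW}: sets in $\real^{n+1}$ of finite $n$-dimensional parabolic Hausdorff measure are semipolar for the heat equation. They derived this from a theorem on general kernels, which we now recall.

Let $X$ be a locally compact space with countable base, let $\M(X)$ be the set of positive Radon measures on $X$, and let $G\colon X\times X\to[0,\infty]$. Potentials and \emph{$G$-balls} are given by
\begin{equation*}
 G\mu(x):=\int G(x,y)\,d\mu(y),\qquad
 B(x,\rho):=\{y\in X\colon G(x,y)>1/\rho\},
\end{equation*}
where $\mu\in\M(X)$, $x\in X$ and $\rho>0$. The \emph{intrinsic Hausdorff measure} of $A\subset X$ is
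\begin{equation*}
 m_G(A):=\sup_{\delta>0}\ \inf\biggl\{\sum_{j=1}^\infty\rho_j\colon
 A\subset\bigcup_{j=1}^\infty B(x_j,\rho_j),\ x_j\in X,\ 0<\rho_j<\delta\biggr\}.
\end{equation*}
A Borel set $A$ is \emph{$G$-semipolar} if $\mu=0$ is the only measure in $\M(X)$ for which $\mu(X\setminus A)=0$ and $G\mu$ is continuous and real.

We shall make two assumptions.
\begin{itemize}
\item[(L)] The functions $G(\cdot,y)$, $y\in X$, are lower semicontinuous, and the functions $G(x,\cdot)$, $x\in X$, are Borel measurable.
\item[(B)] Each compact $K\subset X$ admits a compact $L\subset X$ with $\sup_{(X\setminus L)\times K}G<\infty$.
\end{itemize}

\begin{theorem}\label{intro-theorem}
Assume {\rm(L)} and {\rm(B)}. Then every set $A\subset X$ with $m_G(A)<\infty$ has a $G$-semipolar Borel superset.
\end{theorem}

This contains the main result of Hansen and Netuka \cite[Theorems 1.1 and 3.3]{HN}. Indeed, their conditions (i) and (ii) imply (L), and their condition (iii) is (B). They suppose in addition that $G$ is continuous off the diagonal and that $\limsup_{x\to y}G(x,y)=\infty$ for every $y\in X$; we need neither. For the logarithmic and Newtonian kernels, the statement that finite Hausdorff measure implies capacity zero is classical. It goes back to P.\,Erd\H{o}s and J.\,Gillis \cite{EG}; see also \cite[Theorem IV.1]{Carleson} and \cite[Theorem 5.9.4]{AG}.

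The proof in \cite{HN}, the only earlier one known to us, starts from a measure $\mu$ with compact support and continuous real potential. After atoms have been excluded, $\mu$ is cut off near each $G$-ball, and the resulting potential, evaluated at the center, is shown to depend continuously on the center. This takes a second cut-off and a generalized dominated convergence theorem. Dini's theorem and a superposition of cut-off measures then give $\mu(B(x,\rho))=o(\rho)$, locally uniformly in $x$.

None of these steps is needed if one looks for a discontinuity instead. Suppose that $\mu$ charges a set of finite measure $m_G$. Then, for some $c>0$, every fine and economical covering contains a ball $B(x,\rho)$ of mass more than $c\rho$. This ball contributes at least $c$ to $G\mu(x)$, and almost all of that contribution comes from very large values of the kernel. So it can be added to the lower bound given by Fatou's lemma for the truncated kernel, and $G\mu$ jumps by at least $c$ at a cluster point of the centers.

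From \cite{HN} we keep the construction of the Borel superset and the use of (B) to confine the centers to a compact. The selection of a heavy ball is the contrapositive of the usual mass distribution principle. That concentration causes a loss in Fatou's lemma is also a familiar idea. In potential theory it appears as the connection between continuity of potentials and uniform integrability; see the introduction of \cite{H}.

Section \ref{jumps} contains the complete proof of Theorem \ref{intro-theorem}. The applications to balayage spaces in \cite{HN} combine that theorem with a deep characterization of semipolar sets \cite[VI.8.8]{BH}, and they remain as they are. In Section \ref{heat}, which is independent of Section \ref{jumps}, we show that this characterization can be avoided for the problem of Taylor and Watson.

\section{Jumps of potentials with respect to a kernel}\label{jumps}

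Assume (L) and (B). We prove Theorem \ref{intro-theorem} in a quantitative form.

\begin{theorem}\label{main}
Let $A\subset X$ and $m_G(A)<M<\infty$. There is a Borel set $\tilde A\supset A$ with the following property. If $\mu\in\M(X)$ and $K\subset\tilde A$ is a compact with $\mu(K)>0$, then there are $x\in X$ and a sequence $x_k\to x$ such that
\begin{equation}\label{jump}
 \liminf_{k\to\infty}G\mu(x_k)\ge G\mu(x)+\frac{\mu(K)}M.
\end{equation}
In particular, $\tilde A$ is $G$-semipolar.
\end{theorem}

\begin{proof}
a) For each $k\in\nat$, cover $A$ by $G$-balls $B_{kj}=B(x_{kj},\rho_{kj})$, $j\in\nat$, with $\rho_{kj}<k^{-2}$ and $\sum_j\rho_{kj}<M$. Then $\tilde A:=\bigcap_k\bigcup_jB_{kj}$ is a Borel set containing $A$.

b) Given $\mu$ and $K$, put $c:=\mu(K)/M$. For each $k$,
\begin{equation*}
 \sum\nolimits_j\mu(K\cap B_{kj})\ge\mu(K)>\sum\nolimits_j c\rho_{kj}.
\end{equation*}
So one of the balls $B_{kj}$, say $B_k=B(x_k,\rho_k)$, satisfies $\mu(K\cap B_k)>c\rho_k$. Since $B_k$ meets $K$, the function $G(x_k,\cdot)$ exceeds $k^2$ somewhere on $K$. By (B), the points $x_k$ eventually lie in a compact $L$. From now on let $k$ run through a subsequence along which $x_k$ converges to a point $x$.

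c) On $B_k$ we have $G(x_k,\cdot)>1/\rho_k>k$. Hence, everywhere on $X$,
\begin{equation*}
 G(x_k,\cdot)\ge\min\{G(x_k,\cdot),k\}+(1/\rho_k-k)\,1_{B_k}.
\end{equation*}
Integrating, and using $\mu(B_k)>c\rho_k$ and $k\rho_k<1/k$, we get
\begin{equation*}
 G\mu(x_k)\ge\int\min\{G(x_k,y),k\}\,d\mu(y)+c\,(1-1/k).
\end{equation*}
By (L), the lower limit of the integrand is at least $G(x,y)$ for every $y\in X$. Thus Fatou's lemma gives (\ref{jump}).

Finally, a Radon measure $\mu$ with $\mu(\tilde A)>0$ charges some compact in $\tilde A$. By~(\ref{jump}), $G\mu$ is then infinite or discontinuous at some point.
\end{proof}

\begin{remarks}{\rm
1. Let $G\mu$ be real and let $\omega\in[0,\infty)$ be such that $\limsup_{z\to x}G\mu(z)\le G\mu(x)+\omega$ for all $x\in X$. Taking $A=K$ and letting $M\downarrow m_G(K)$, we obtain
\begin{equation*}
 \mu(K)\le\omega\,m_G(K)\qquad\mbox{for every compact $K$ with $m_G(K)<\infty$.}
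\end{equation*}
Continuous potentials correspond to $\omega=0$. If $G\mu\le1$, we may take $\omega=1$, which gives the capacity estimate \cite[Proposition 3.5]{HN} for compact sets.

2. Assumption (B) cannot be omitted. Let $G(x,y):=(1+|x|^2)/|x-y|$ on $\real^3$, and let $K$ be the closed unit ball. For every $\rho>0$, we have $K\subset B(x,\rho)$ as soon as $|x|$ is large, so $m_G(K)=0$. Yet Lebesgue measure on $K$ has a continuous real potential.
}\end{remarks}

\section{Semipolar sets for the heat equation}\label{heat}

In this supplement $X=\real^{n+1}$, and all potential-theoretic terms refer to the heat equation. The function
\begin{equation*}
 G_0(x,t):=t^{-n/2}\exp\bigl(-|x|^2/(4t)\bigr)\ \mbox{ for }t>0,\qquad
 G_0(x,t):=0\ \mbox{ for }t\le0,
\end{equation*}
is superharmonic. The parabolic measure of \cite{TW} is
\begin{equation*}
 m_P(A):=\sup_{\delta>0}\ \inf\biggl\{\sum_{j=1}^\infty(\diam P_j)^n\colon
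 A\subset\bigcup_{j=1}^\infty P_j,\ \diam P_j<\delta\biggr\},
\end{equation*}
where the $P_j$ are boxes $P(x',\rho):=x'+[-\rho/2,\rho/2]^n\times[-\rho^2/2,\rho^2/2]$.

We write $\hat u$ for the lower semicontinuous regularization of a function $u\ge0$, and $R_u^E$ for the infimum of the positive superharmonic functions which are at least $u$ on~$E$. A set $E$ is \emph{polar} if $\hat R_1^E=0$. It is \emph{thin} at $x'$ if $\hat R_u^E(x')<u(x')$ for some superharmonic $u\ge0$, \emph{totally thin} if it is thin at every point, and \emph{semipolar} if it is a countable union of totally thin sets. We use three basic facts; see \cite[Chapters II and III]{Bauer} and \cite[Chapter VI]{BH}.
\begin{itemize}
\item[(F1)] If $u_k\ge0$ are superharmonic and $u:=\liminf_ku_k$ is finite on a dense set, then $\hat u$ is superharmonic and $\{\hat u=\infty\}$ is polar.
\item[(F2)] If $\hat R_1^{E\cap V}(x')<1$ for some neighborhood $V$ of $x'$, then $E$ is thin at $x'$.
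\item[(F3)] If $E_k\uparrow E\setminus\{x'\}$, then $\hat R_1^{E_k}\uparrow\hat R_1^E$ (points being polar).
\end{itemize}

The last assertion of the next theorem is \cite[Theorem 5.5.1]{HN}. The proof combines the usual majorization of a box by a fundamental solution with the idea of counting members of fine coverings, as in Eilenberg's inequality \cite[2.10.25]{Federer}. The function $u_k$ below bounds the expected number of boxes of the $k$-th covering hit by space-time Brownian motion.

\begin{theorem}\label{heat-theorem}
If $A\subset\real^{n+1}$ and $m_P(A)<\infty$, then $A$ is thin at every point outside a polar set. Moreover, $A$ is semipolar.
\end{theorem}

\begin{proof}
a) For a box $P=P(x',\rho)$, let $v_P(y'):=(2\rho)^nG_0(y'-x'+(0,\rho^2))$. If $y'\in P$, the argument $(y,t)$ of $G_0$ satisfies $|y|^2\le n\rho^2/4$ and $\rho^2/2\le t\le3\rho^2/2$. Hence
\begin{equation*}
 v_P\ge2^n(3/2)^{-n/2}e^{-n/8}>1\quad\mbox{on }P.
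\end{equation*}
The integral of $v_P$ over any hyperplane $\real^n\times\{t\}$ is at most $C(\diam P)^n$, where $C:=(16\pi)^{n/2}$.

Fix a real $M>m_P(A)$. For each $k\in\nat$, cover $A$ by boxes $P_{kj}$ of diameter less than $1/k$ with $\sum_j(\diam P_{kj})^n<M$, and put
\begin{equation*}
 u_k:=\sum\nolimits_jv_{P_{kj}},\qquad u:=\liminf\nolimits_k u_k.
\end{equation*}
Over each hyperplane $\real^n\times\{t\}$, the integral of $u_k$ is at most $CM$, and by Fatou's lemma so is that of $u$. By (F1), the functions $u_k$, their subseries and $\hat u$ are superharmonic, and $N:=\{\hat u=\infty\}$ is polar.

b) Let $E_1,\dots,E_l$ be subsets of $A$ at strictly positive distances from each other. For large $k$, no box $P_{kj}$ meets two of them. The sum of the $v_{P_{kj}}$ over the boxes meeting $E_i$ majorizes $R_1^{E_i}$, so $u_k\ge\sum_iR_1^{E_i}$. Consequently,
\begin{equation}\label{count}
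 \hat u\ge\hat R_1^{E_1}+\dots+\hat R_1^{E_l}.
\end{equation}

c) Suppose that $A$ is not thin at $x'$. By (F2) and (F3), for each $r>0$ there is $s\in(0,r)$ such that $E:=\{y'\in A\colon s\le|y'-x'|<r\}$ satisfies $\hat R_1^E(x')>1/2$. Repeating this with $s/2$ in place of $r$, and so on, we find arbitrarily many such sets at strictly positive mutual distances. By (\ref{count}), $x'\in N$.

d) For $k\in\nat$, the set $T_k:=A\cap\{\hat u\le k\}$ is thin at the points outside $N$, by c). It is thin at the points of $N$, by (F2), since the closed set $\{\hat u\le k\}$ misses $N$. Thus $A$ is the union of the totally thin sets $A\cap N$ and $T_k$, $k\in\nat$.
\end{proof}

\end{document}
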